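\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Fc}{\mathcal F}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pd}{proj\,dim}
\DeclareMathOperator{\fd}{flat\,dim}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\gld}{gl\,ld}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\reg}{reg}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
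\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{thm}

\title[Descent of the absolutely Koszul property]{Absolutely Koszul rings and homomorphisms\\ of finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is proved that the absolutely Koszul property descends along every local homomorphism of finite flat dimension. Earlier results required finite flat dimension of the induced map of associated graded rings; that condition turns out to be automatic. It is also proved that, when the target is absolutely Koszul, either the source or the homomorphism is complete intersection. In particular, a tensor product of graded algebras can be absolutely Koszul only if one factor is a complete intersection. The proofs rest on a theorem about finitely generated ideals in graded Lie algebras with coherent enveloping algebras. They are valid in every characteristic.
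\end{abstract}

\maketitle

\section{Introduction}

This article is about the passage of finiteness of linearity defects from the target of a local homomorphism to its source. Let $(R,\mm,k)$ be a commutative noetherian local ring and $\gr R$ its $\mm$-adic associated graded ring. Let $F$ be the minimal free resolution of a finitely generated $R$-module $M$. Keeping only the linear terms of the differentials of $F$ gives a complex $\lin^RF$ of free $\gr R$-modules. The \emph{linearity defect} of $M$, defined by Herzog and Iyengar \cite{HI}, is
\[
\ld_RM=\sup\{i\mid H_i(\lin^RF)\ne0\}\,.
\]
The ring $R$ is \emph{Koszul} if $\ld_Rk=0$, and \emph{absolutely Koszul} if $\ld_RM$ is finite for all $M$. The supremum of the numbers $\ld_RM$ is denoted $\gld R$.

Iyengar and R\"omer \cite[Theorem 2.11]{IR} considered surjections $R\to S$ for which $\pd_{\gr R}(\gr S)$ is finite. They showed that $R$ is absolutely Koszul when $S$ is, and that $\gld R\le\gld S+\pd_RS$. For maps of standard graded algebras, Conca, Iyengar, Nguyen, and R\"omer \cite[Theorem 2.4]{CINR} removed surjectivity, at the cost of adding $\dim(S/\mm S)$ to the bound. In both results the finiteness hypothesis is placed on a map of graded rings. For local rings this is much stronger than finiteness of $\fd_RS$. It can fail even for a free extension of Koszul rings; see Example \ref{ex:free}.

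Our main result, Theorem \ref{thm:main}, needs neither surjectivity nor a hypothesis on the associated graded rings:

\smallskip

\emph{Let $\varphi\colon R\to S$ be a local homomorphism of finite flat dimension. If $S$ is absolutely Koszul, then
\begin{enumerate}
\item $R$ is absolutely Koszul;
\item $\gr S$ has finite flat dimension over $\gr R$;
\item $\gld R\le\gld S+\fd_RS$;
\item $R$ is a complete intersection, or $\varphi$ is a complete intersection homomorphism.
\end{enumerate}}

\smallskip

Part (d) is the key to the others, and it appears to be new also for graded algebras. It implies that a tensor product of two standard graded algebras, neither a complete intersection, is never absolutely Koszul; see Corollary \ref{cor:tensor}. Examples of this kind were found by Roos \cite{Ro}. The corresponding statement for the more restrictive Backelin--Roos property is \cite[Corollary 3.14]{CINR}.

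The difficulty in the theorem is to show that $R$ is Koszul. Once that is known, (b) follows at once, and \cite{IR} can be applied. For graded rings the Koszul property of $R$ can be checked using Castelnuovo--Mumford regularity, but for local rings this tool is missing. We work instead with Yoneda algebras. In Section \ref{sec:yoneda} the absolutely Koszul property is expressed in terms of their coherence. In Section \ref{sec:lie} we prove a theorem on Lie algebras, Theorem \ref{thm:lie}, which yields (d). In Section \ref{sec:descent} the Koszul property of $R$ is established separately in the two cases that (d) allows. An appendix contains a computation for flat extensions.

We do not prove a converse, that is, ascent of the absolutely Koszul property along complete intersection homomorphisms with Koszul target; see Remark \ref{rem:open}.

\section{Linearity defects and Yoneda algebras}
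\label{sec:yoneda}

Throughout this section $(R,\mm,k)$ is a local ring and $A=\gr R$.

We call a complex $M$ of $R$-modules \emph{finite} if $H(M)$ is finitely generated. Its linearity defect is defined, as for modules, from its minimal free resolution. By \cite[Proposition 2.3]{IR}, when $H(M)\neq0$ there is a finitely generated module $N$ such that
\[
\ld_RM=\sup\{i\mid H_i(M)\ne0\}+\ld_RN\,.
\]
Thus, over an absolutely Koszul ring every finite complex has finite linearity defect.

Let $E$ be a connected graded $k$-algebra. Graded $E$-modules are assumed to be bounded below and degreewise finite dimensional. We write $W^*$ for the graded dual of $W$, and $W(-1)$ for $W$ with degrees raised by one. Set
\[
\reg_EW=\sup\{j-p\mid \Tor^E_p(k,W)^j\ne0\}\,.
\]
The algebra $E$ is \emph{Koszul} if $\reg_Ek=0$. It is \emph{coherent} if every homogeneous map of finitely generated graded free modules has a finitely generated kernel. In that case finitely presented graded modules are closed under kernels, cokernels and extensions, and have resolutions by finitely generated free modules.

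\begin{rem}
\label{rem:lie}
Graded Lie algebras are those of \cite[\S10.1]{Av98}; in particular, odd elements have squares. They are assumed to be positively graded and degreewise finite dimensional, and subalgebras and ideals are graded. By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra $U\fl$ is free on either side over $U\fa$ for each subalgebra $\fa\subseteq\fl$, and its Hilbert series is
\begin{equation}
\label{eq:pbw}
h_\fl(t)=\prod_{j\text{ odd}}(1+t^j)^{\dim\fl^j}\prod_{j\text{ even}}(1-t^j)^{-\dim\fl^j}\,.
\end{equation}
For a $U\fl$-module $W$, graded or not, set $H_i(\fl;W)=\Tor_i^{U\fl}(k,W)$, and write $H_i(\fl)$ for $H_i(\fl;k)$. The Lie algebra $\fl$ is finitely generated if and only if $H_1(\fl)$ is finite dimensional. For an ideal $\fh\subseteq\fl$ one has $U(\fl/\fh)\cong U\fl\otimes_{U\fh}k$ and a spectral sequence
\begin{equation}
\label{eq:hs}
H_p(\fl/\fh;H_q(\fh;W))\Longrightarrow H_{p+q}(\fl;W)\,.
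\end{equation}

The Yoneda algebra $E_R=\Ext_R(k,k)$ is the enveloping algebra of the homotopy Lie algebra $\pi(R)$, and so is a cocommutative Hopf algebra. For a surjection $R\to S$ the map $E_S\to E_R$ is induced by a map of Lie algebras $\pi(S)\to\pi(R)$. See \cite[\S10.2]{Av98}.
\end{rem}

\begin{constr}
\label{constr:P}
Set $E=E_R$. For a finite complex $M$, write $E(M)$ for the left $E$-module $\Ext_R(M,k)$. Let $\{x_a\}$ be a basis of $A_1$ and $\{\xi_a\}$ the dual basis of $E^1=A_1^*$.

Let $F$ be the minimal free resolution of $M$, and write its differential as $\sum x_a\partial_a$ modulo $\mm^2$. Up to sign, $\xi_a$ acts on $E(M)=(F/\mm F)^*$ as the transpose of $\partial_a$. Consider therefore the complex of free right $E$-modules
\[
P=A^*\otimes_kE\,,\qquad P_p=A_p^*\otimes_kE(-p)\,,\qquad d(\alpha\otimes u)=\sum_ax_a\alpha\otimes\xi_au\,.
\]
The graded dual of $\lin^RF$ is $P\otimes_EE(M)$, and so
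\begin{equation}
\label{eq:dual}
H_i(\lin^RF)^*\cong\bigoplus_{p\geq0}H_p(P\otimes_EE(M))^{i+p}\,.
\end{equation}
\end{constr}

The next result is essentially known; compare \cite{HI,MZ,PV}.

\begin{lem}
\label{lem:koszul}
The ring $R$ is Koszul if and only if the algebra $E_R$ is Koszul. In this case:
\begin{enumerate}
\item $E_R$ is the quadratic dual of $\gr R$;
\item $\ld_RM=\reg_{E_R}E(M)$ for every finite complex $M$;
\item $U(\pi^{\geq2}(R))$ has finite global dimension.
\end{enumerate}
\end{lem}

\begin{proof}
If $R$ is Koszul, then \eqref{eq:dual} with $M=k$ shows that $P$ is a free resolution of $k$. Thus $E$ is Koszul, (a) holds, and (b) follows from \eqref{eq:dual}. The algebra $U(\pi(R)/\pi^{\geq2}(R))$ is the exterior algebra $\Lambda$ on $E^1$, so
\[
H_p(\pi^{\geq2}(R))\cong\Tor_p^E(k,\Lambda)=H_p(P\otimes_E\Lambda)\,.
\]
The complex $P\otimes_E\Lambda$ is dual to the Koszul complex of $A$ on $\{x_a\}$, so its homology is finite dimensional. This proves (c).

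Now assume that $E$ is Koszul. We show by induction on $p$ that $E(\mm^p)$ is generated in degree $0$ and has a linear resolution. This holds for $p=0$, as $E(R)=k$. Suppose it holds for $p$. The module $E(A_p)$ is free, and the map $E(A_p)\to E(\mm^p)$ is bijective in degree $0$, so it is a free cover. The sequence $0\to\mm^{p+1}\to\mm^p\to A_p\to0$ therefore induces an exact sequence
\[
0\to E(\mm^{p+1})(-1)\to E(A_p)\to E(\mm^p)\to0\,.
\]
This completes the induction. Splicing these sequences gives a complex with terms $E(A_p)(-p)$ and homology $k$.

Let $F$ be the minimal resolution of $k$. The components of $\lin^RF$ are the spaces $\Tor_i^R(A_p,k)$, and its differential is the composition
\[
\Tor^R_i(A_p,k)\to\Tor^R_{i-1}(\mm^{p+1},k)\to\Tor^R_{i-1}(A_{p+1},k)\,.
\]
So the spliced complex is dual to $\lin^RF$, and $\ld_Rk=0$.
\end{proof}

For graded rings the following statement is contained in \cite[Proposition 1.13]{HI}. That argument does not carry over to local rings (see \cite{Se}), so we include a proof. It uses the transfer of Dold and Puppe \cite{DP}.

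\begin{lem}
\label{lem:transfer}
An absolutely Koszul local ring is Koszul.
\end{lem}

\begin{proof}
Let $F$ be the minimal resolution of $k$. Multiplication by an element of $\mm$ is null-homotopic on $F$. Reducing a homotopy modulo $\mm$ shows that $A_1$ annihilates $H(\lin^RF)$. As $\ld_Rk$ is finite, this homology is finite dimensional.

The complex $\lin^RF$ is the direct sum of the complexes $\Fc^j/\Fc^{j+1}$, where $(\Fc^j)_i=\mm^{j-i}F_i$. These are finite dimensional, and there is an integer $w$ such that they are exact for $j\ge w$. The surjections $F/\Fc^{j+1}\to F/\Fc^j$ are then quasi-isomorphisms for $j\ge w$. The limit of this tower is $\widehat R\otimes_RF$, so $F/\Fc^w$ has homology $k$. Additivity of Euler characteristics gives
\begin{equation}
\label{eq:euler}
\sum_i(-1)^i\dim_kH_i(\lin^RF)=1\,.
\end{equation}

We now work with right DG $E$-modules carrying an extra grading, called weight. Here $E$ has zero differential, $E^i$ has degree $i$ and weight $i$, and differentials have degree $1$ and weight $0$. Signs depend only on degrees. As $E$ is a cocommutative Hopf algebra, $\otimes_k$ makes the derived category of such modules symmetric monoidal, with unit $k$. A finite dimensional object is dualizable, and the composition of its coevaluation and evaluation maps is multiplication by its Euler characteristic.

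View $P$ as such a module, with $A_p^*\otimes E^i$ in degree $i$ and weight $i+p$. The elements of weight at least $w$ form an exact DG submodule with finite dimensional quotient. Hence $P$ has a dual $P^\vee$ in the derived category, and its Euler characteristic is $1$, by \eqref{eq:euler}.

The tensor product of the coalgebras $A^*$ and $E$ is a coalgebra. Its structure maps $\Delta\colon P\to P\otimes P$ and $\varepsilon\colon P\to k$ are $E$-linear. They commute with differentials, because each $\xi_a$ is primitive and because commutativity of $A$ gives
\[
\Delta(x_a\alpha)=(x_a\otimes1)\Delta(\alpha)=(1\otimes x_a)\Delta(\alpha)\quad\text{for }\alpha\in A^*.
\]
Let $\sigma$ be the composition
\[
k\xrightarrow{\ \mathrm{coev}\ }P\otimes P^\vee\xrightarrow{\ \Delta\otimes1\ }P\otimes P\otimes P^\vee\xrightarrow{\ 1\otimes\mathrm{ev}\ }P\,.
\]
Since $(\varepsilon\otimes1)\Delta$ is the identity, $\varepsilon\sigma=\mathrm{ev}\circ\mathrm{coev}=1$. Thus $k$ is a retract of $P$.

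The DG module $P$ is semifree, so $k\lot_Ek$ is a retract of $P\otimes_Ek=A^*$, which lies in degree $0$. In the homology of $k\lot_Ek$ the space $\Tor_p^E(k,k)^j$ lies in degree $j-p$. Hence $E$ is Koszul, and Lemma \ref{lem:koszul} applies.
\end{proof}

The connection between linearity defects and coherence is known for finite dimensional Koszul algebras; see \cite{MZ,Ya,Bo}. We need the following version.

\begin{prop}
\label{prop:coherent}
The ring $R$ is absolutely Koszul if and only if $E_R$ is Koszul and coherent. In this case $E(M)$ is finitely presented for every finite complex $M$.
\end{prop}

\begin{proof}
Assume $R$ is absolutely Koszul. By Lemmas \ref{lem:transfer} and \ref{lem:koszul}, $E$ is Koszul and $E(M)$ has finite regularity for each finite complex $M$. In particular, $E(M)$ is finitely presented. Every homogeneous map $\alpha$ of finitely generated free $E$-modules is induced by a morphism, in the derived category of $R$, between finite sums of shifts of $k$. If $C$ is the cone of this morphism, then $E(C)$ maps onto $\Ker\alpha$. Thus $E$ is coherent.

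Conversely, assume $E$ is Koszul and coherent. Let $M$ be a finitely generated $R$-module and $K$ its Koszul complex on a generating set of $\mm$. One has $\ld_RM\le\ld_RK$ by \cite[Remark 2.12]{IR}, so it suffices to prove that $W=E(K)$ has finite regularity.

The complex $K$ is built from shifts of $k$ by finitely many cones. So $W$ is finitely presented, and has a resolution by finitely generated free $E$-modules. These are also finitely generated and free over $U(\pi^{\geq2}(R))$. By Lemma \ref{lem:koszul}(c), the total homology $H_*(\pi^{\geq2}(R);W)$ is finite dimensional. A finite dimensional module over the exterior algebra on $E^1$ has finite regularity, so \eqref{eq:hs} shows that $\reg_EW$ is finite.
\end{proof}

\begin{rem}
\label{rem:graded}
The proposition shows that $R$ and $\widehat R$ are absolutely Koszul simultaneously.

For a standard graded algebra $A$, the absolutely Koszul property is usually defined using only graded modules. This is equivalent to the same property for the localization at $A_{\geq1}$. Indeed, if the graded property holds, then $A$ is Koszul by \cite[Proposition 1.13]{HI}. Thus $\Ext_A^i(k,k)$ lies in a single internal degree, and the complex $C$ in the proof above can be chosen graded. So $\Ext_A(k,k)$ is coherent. The other implication is clear.

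In view of Lemma \ref{lem:koszul}(a), it follows that $\gr R$ is absolutely Koszul when $R$ is.
\end{rem}

\section{Ideals in coherent Lie algebras}
\label{sec:lie}

In this section $k$ is an arbitrary field.

\begin{defn}
A graded Lie algebra $\fl$ is \emph{admissible} if $U\fl$ is coherent and has finite global dimension.
\end{defn}

Both conditions pass to each subalgebra $\fa$, since $U\fl$ is free over $U\fa$. If $\fa$ is admissible and finitely generated, then $k$ has a finite resolution by finitely generated free $U\fa$-modules. In that case $p_\fa(t)=1/h_\fa(t)$ is a polynomial.

\begin{thm}
\label{thm:lie}
Let $\fl$ be an admissible Lie algebra and $\fh$ an ideal that is finitely generated as a Lie algebra. Then $\fh$ is finite dimensional, or the even part of $\fl/\fh$ is finite dimensional.
\end{thm}

The model for the proof is Roos's example, recalled in \cite[Theorem 3.3]{PS}. There the sum of two characters on a product of free Lie algebras has a kernel that is finitely generated but not finitely presented. For groups, characters are used as obstructions to coherence in \cite{KW,FLS}. Coherence of Lie algebras is studied in \cite{Ko}, and the polynomials $p_\fa$ in \cite{We}. Our task is to find two suitable characters when nothing is known about $\fh$, $\fl/\fh$, or the extension.

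\begin{constr}
\label{constr:char}
A \emph{character} of $\fa$ is a linear form $\psi\colon\fa\to k$, not necessarily homogeneous, that vanishes on odd elements, on brackets, and on squares of odd elements. It defines a one-dimensional ungraded $U\fa$-module $k_\psi$. One has $H_0(\fa;k_\psi)=0$ when $\psi\ne0$.

It also defines a graded module $k[s]_\psi$, where $s$ has degree $2$ and $x\in\fa^{2i}$ acts as $\psi(x)s^i$. Suppose $\fa$ is admissible and finitely generated. Then $H_i(\fa;k[s]_\psi)$ is a finitely generated graded $k[s]$-module. Since $s-1$ is a non-zero-divisor on every graded $k[s]$-module, the rank of this module is $\dim_kH_i(\fa;k_\psi)$. Therefore
\begin{equation}
\label{eq:rank}
H_i(\fa;k_\psi)=0\iff\dim_kH_i(\fa;k[s]_\psi)<\infty\,.
\end{equation}
\end{constr}

\begin{lem}
\label{lem:rigid}
Let $\fa$ be admissible and finitely generated, and let $\psi\ne0$ be a character. If $H_1(\fa;k_\psi)=0$, then $H_2(\fa;k_\psi)=0$.
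\end{lem}

\begin{proof}
By \eqref{eq:rank} for $i=0,1$, the $U\fa$-module $k[s]_\psi$ is finitely presented. Coherence implies that $H_2(\fa;k[s]_\psi)$ is finite dimensional. Now use \eqref{eq:rank} for $i=2$.
\end{proof}

\begin{lem}
\label{lem:char}
Let $\fa$ be admissible and finitely generated, and let $\fc$ be an ideal such that the even part of $\fa/\fc$ is infinite dimensional. There exist an integer $n$, a finitely generated subalgebra $\fa'$ with
\[
\fc+\fa^{>n}\subseteq\fa'\subseteq\fc+\fa^{\geq n}\,,
\]
and a character $\psi\ne0$ of $\fa'$ that vanishes on $\fc+\fa^{>n}$ and satisfies $H_1(\fa';k_\psi)\ne0$.
\end{lem}

\begin{proof}
Refine the filtration $\{\fc+\fa^{\geq n}\}_{n\geq1}$ to a chain of graded subspaces $\fa=\fa_0\supset\fa_1\supset\cdots$ in which each step has codimension one. Every $\fa_i$ is an ideal of $\fa$.

Suppose that $\fa_i$ is finitely generated, and let $n$ be the degree of $\fa_i/\fa_{i+1}$. If $n$ is odd, then $U\fa_i$ is free of rank two over $U\fa_{i+1}$. So $\fa_{i+1}$ is finitely generated, and $p_{\fa_{i+1}}=(1+t^n)p_{\fa_i}$ by \eqref{eq:pbw}. If $n$ is even and $\fa_{i+1}$ is finitely generated, then $p_{\fa_{i+1}}=p_{\fa_i}/(1-t^n)$.

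Thus the order of vanishing of $p_{\fa_i}$ at $t=1$ is unchanged at odd steps and drops by one at even steps. There are infinitely many even steps. Hence there is an even step at which $\fa_i$ is finitely generated and $\fa_{i+1}$ is not.

Set $\fa'=\fa_i$, and let $\psi$ be a linear form on $\fa'$ with kernel $\fa_{i+1}$. The module $k[s]_\psi$ is a direct sum of $n/2$ shifts of $U\fa'\otimes_{U\fa_{i+1}}k$. So $H_1(\fa';k[s]_\psi)$ is a sum of copies of the infinite dimensional space $H_1(\fa_{i+1})$. Apply \eqref{eq:rank}.
\end{proof}

\begin{lem}
\label{lem:growth}
Let $\fl$ be admissible and $\fh$ an ideal that is finitely generated as a Lie algebra. Let $\qq\subseteq\fl/\fh$ be an infinite dimensional subalgebra concentrated in even degrees.
\begin{enumerate}
\item $\qq$ has a finitely generated infinite dimensional subalgebra.
\item The sequence $(\dim\qq^j)_j$ is unbounded.
\end{enumerate}
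\end{lem}

\begin{proof}
(a) Let $d$ be the global dimension of $U\fl$, and let $e$ be the largest integer with $H_e(\fh)\ne0$. Let $\qq'\subseteq\qq$ be a subalgebra of finite dimension $r$, with preimage $\fa$ in $\fl$. The algebra $U\qq'$ has global dimension $r$, so $H_r(\qq';-)$ is left exact and $H_r(\qq')\ne0$. The graded $U\qq'$-module $H_e(\fh)$ is finite dimensional, so it has a submodule isomorphic to a shift of $k$. From \eqref{eq:hs} one gets
\[
H_{r+e}(\fa)\cong H_r(\qq';H_e(\fh))\ne0\,,
\]
and hence $r\le d$. So any $d+1$ linearly independent homogeneous elements of $\qq$ generate an infinite dimensional subalgebra.

(b) By (a), we may assume that $\qq$ is finitely generated. Its preimage $\fa$ is then finitely generated, so $h_\qq=p_\fh/p_\fa$ is a rational function. If the dimensions were bounded, the product \eqref{eq:pbw} for $h_\qq$ would converge on $[0,1)$. It has infinitely many factors $(1-t^j)^{-1}$, so as $t\to1$ it would grow faster than every power of $(1-t)^{-1}$. This is impossible for a rational function.
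\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:lie}}]
Assume that $\fh$ and the even part of $\fl/\fh$ are both infinite dimensional. A non-zero homogeneous odd element with square zero would generate an exterior algebra, which has infinite global dimension. So $\fl$ has no such element, and it follows that the even part of $\fh$ is infinite dimensional.

\emph{The first character.} Apply Lemma \ref{lem:char} to $\fh$, with $\fc=0$. This gives a finitely generated subalgebra $\fh'$ with $\fh^{>n}\subseteq\fh'\subseteq\fh^{\geq n}$, and a character $f\neq0$ of $\fh'$ that vanishes in degrees above $n$ and satisfies $H_1(\fh';k_f)\ne0$. Note that $\fh'$ is an ideal of $\fl$.

Replace $\fh$ by $\fh'$, and $\fl$ by the sum of $\fh'$ and the even part of $\fl^{>n}$. Now $\fg=\fl/\fh$ is infinite dimensional and concentrated in even degrees. Moreover $\fl=\fl^{\geq n}$ and $\fl^n=\fh^n$, so $f$ extends to a character of $\fl$ that vanishes on $\fl^{>n}$. Thus
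\[
V=H_1(\fh;k_f)
\]
is a module over $U\fg$, of finite dimension $m\geq1$.

\emph{The second character.} The elements of $\fg^j$ that annihilate $V$ form a subspace of codimension at most $m^2$. The sum of these subspaces is a subalgebra of $\fg$. It is infinite dimensional by Lemma \ref{lem:growth}(b), so by Lemma \ref{lem:growth}(a) it has a finitely generated infinite dimensional subalgebra. Apply Lemma \ref{lem:char} to the preimage of the latter, with $\fc=\fh$.

We obtain a finitely generated subalgebra $\fa$ with $\fh\subseteq\fa\subseteq\fl$, such that $\qq=\fa/\fh$ annihilates $V$. We also obtain a character $g\ne0$ of $\qq$ with $H_1(\fa;k_g)\ne0$.

The $U\qq$-module $H_1(\fh;k_g)\cong H_1(\fh)\otimes k_g$ has a finite filtration with quotients $k_g$, because $H_1(\fh)$ is graded and finite dimensional. Hence $H_0(\qq;H_1(\fh;k_g))=0$, and \eqref{eq:hs} gives
\[
H_1(\qq;k_g)\cong H_1(\fa;k_g)\ne0\,.
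\]

\emph{Their sum.} Consider the non-zero character $\psi=f+g$ of $\fa$. It agrees with $f$ on $\fh$, so there are isomorphisms of $U\qq$-modules
\[
H_0(\fh;k_\psi)=0\quad\text{and}\quad H_1(\fh;k_\psi)\cong V\otimes k_g\cong(k_g)^m\,.
\]
In the spectral sequence \eqref{eq:hs} for $\fh\subseteq\fa$ and $W=k_\psi$, the row $q=0$ is therefore zero. It follows that
\[
H_1(\fa;k_\psi)\cong H_0(\qq;k_g)^m=0\,,
\]
and that $H_2(\fa;k_\psi)$ maps onto $H_1(\qq;k_g)^m\neq0$. This contradicts Lemma \ref{lem:rigid}.
\end{proof}

\section{Homomorphisms of finite flat dimension}
\label{sec:descent}

Let $\varphi\colon(R,\mm,k)\to S$ be a local homomorphism. By \cite[(1.1)]{AFH94}, the map $R\to\widehat S$ has a \emph{Cohen factorization} $R\to R'\to\widehat S$. This means that $R'$ is a complete local ring flat over $R$, the ring $R'/\mm R'$ is regular, and the second map is surjective. If $\fd_RS$ is finite, so is $\pd_{R'}\widehat S$, by \cite[(3.3)]{AFH94}. The map $\varphi$ is \emph{complete intersection} if the kernel of $R'\to\widehat S$ is generated by a regular sequence. This does not depend on the factorization; see \cite{Av99}.

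\begin{thm}
\label{thm:main}
Let $\varphi\colon R\to S$ be a local homomorphism with $\fd_RS$ finite. If $S$ is absolutely Koszul, then the following statements hold.
\begin{enumerate}
\item The ring $R$ is absolutely Koszul.
\item The flat dimension of $\gr S$ over $\gr R$ is finite.
\item One has $\gld R\le\gld S+\fd_RS$.
\item The ring $R$ is a complete intersection, or $\varphi$ is complete intersection.
\end{enumerate}
\end{thm}

Both alternatives in (d) are needed. Any absolutely Koszul ring $S$ that is not a complete intersection shows this: consider the identity map of $S$, and a presentation of $\widehat S$ as a quotient of a regular local ring. Equality holds in (c) when $R$ is regular and $S=k$.

The proof uses the following published results.

\begin{rem}
\label{rem:tools}
Let $\varphi\colon R\to S$ be a surjection of local rings with $\pd_RS$ finite. Let $\pi(\varphi)$ be the homotopy Lie algebra of the derived fibre $S\lot_Rk$. It is concentrated in degrees at least $2$.
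\begin{enumerate}
\item There is an exact sequence (see \cite{Av84,AFH85})
\[
\cdots\to\pi^n(\varphi)\to\pi^n(S)\to\pi^n(R)\to\pi^{n+1}(\varphi)\to\cdots\,.
\]
\item If $\varphi$ is complete intersection, then $\pi^n(\varphi)=0$ for $n\ge3$. If $\pi^n(\varphi)=0$ for $n\gg0$, then $\varphi$ is complete intersection. See \cite{AH} and \cite[\S3]{Av99}.
\item If $\pi^{2i}(R)=0$ for $i\gg0$, then $R$ is a complete intersection; see \cite[Theorem 7.3.3]{Av98}.
\item Let $B$ be a Koszul complex on elements in the maximal ideal of a local ring. Let $N$ be a DG $B$-module with $H(N)$ non-zero, finitely generated, and concentrated in one degree. If $H(N\lot_Bk)$ is bounded, then $H_i(B)=0$ for $i>0$. This is a case of J{\o}rgensen's amplitude inequality \cite{Jo}, which says that a non-zero compact DG module has amplitude at least that of $B$.
\end{enumerate}
\end{rem}

We begin with (d) for surjective maps.

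\begin{prop}
\label{prop:dichotomy}
Let $\varphi\colon R\to S$ be surjective with $\pd_RS$ finite. If $S$ is absolutely Koszul, then $R$ or $\varphi$ is complete intersection.
\end{prop}

\begin{proof}
Let $\fh$ be the kernel and $\fg$ the image of $\pi(S)\to\pi(R)$. The complex $S\lot_Rk$ is finite, and there is an isomorphism of left $E_S$-modules
\[
\Ext_S(S\lot_Rk,k)\cong E_R\,.
\]
By Proposition \ref{prop:coherent}, the $E_S$-module $E_R$ is finitely presented. The algebra $E_S$ acts on it through $U\fg$, over which it is free. Its rank is therefore finite, and so $\pi(R)/\fg$ is finite dimensional, by \eqref{eq:pbw}. Also $U\fg$ is finitely presented over $E_S$, so
\[
H_1(\fh)\cong\Tor_1^{E_S}(k,U\fg)
\]
is finite dimensional. Thus $\fh$ is a finitely generated Lie algebra.

As $\varphi$ is surjective, $\pi^1(S)\to\pi^1(R)$ is injective. So $\fh$ is an ideal of $\fl=\pi^{\geq2}(S)$. This Lie algebra is admissible, by Proposition \ref{prop:coherent} and Lemma \ref{lem:koszul}(c). Theorem \ref{thm:lie} leaves two possibilities.

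If the even part of $\fl/\fh$ is finite dimensional, then so is that of $\pi(R)$. In this case $R$ is a complete intersection, by Remark \ref{rem:tools}(c). If $\fh$ is finite dimensional, then $\pi^n(S)\to\pi^n(R)$ is bijective for $n\gg0$. In this case $\varphi$ is complete intersection, by Remark \ref{rem:tools}(a) and (b).
\end{proof}

The next two results establish the Koszul property of $R$ in these two cases.

\begin{prop}
\label{prop:cimap}
Let $\varphi\colon R\to S$ be a surjective complete intersection homomorphism. If $S$ is Koszul, then so is $R$.
\end{prop}

\begin{proof}
Let $\fh$ and $\fg$ be as in the preceding proof. By Remark \ref{rem:tools}(a) and (b), $\fh$ is concentrated in degree $2$ and $\fg$ contains $\pi^{\geq2}(R)$. An ideal concentrated in one degree is central. So $U\fg$ is the quotient of the Koszul algebra $E_S$ by a regular sequence of central elements of degree $2$.

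If $\chi$ is a central non-zero-divisor of degree $2$ in a connected graded algebra $E$, change of rings gives exact sequences
\[
\Tor_p^E(k,k)^j\to\Tor_p^{E/\chi E}(k,k)^j\to\Tor_{p-2}^{E/\chi E}(k,k)^{j-2}\,.
\]
Induction on $p$ shows that $E/\chi E$ is Koszul when $E$ is. Hence $U\fg$ is Koszul.

The subalgebra $\fg$ is an ideal of $\pi(R)$, and $U(\pi(R)/\fg)$ is an exterior algebra on generators of degree one. Thus $H_p(\pi(R)/\fg;H_q(\fg))$ is concentrated in degree $p+q$. By \eqref{eq:hs} the algebra $E_R$ is Koszul, and so is $R$, by Lemma \ref{lem:koszul}.
\end{proof}

\begin{prop}
\label{prop:ciring}
Let $R$ be a complete local ring that is a complete intersection, and let $R\to S$ be a surjection. If $\ld_S(S\lot_Rk)$ is finite, then $R$ is Koszul.
\end{prop}

\begin{proof}
Write $R=Q/(f_1,\dots,f_c)$, where $(Q,\qq)$ is regular and $f_1,\dots,f_c$ is a regular sequence in $\qq^2$. Let $x_1,\dots,x_e$ minimally generate $\qq$, and write $f_i=\sum_ja_{ij}x_j$ with $a_{ij}\in\qq$. The minimal resolution of $k$ over $R$ is Tate's complex
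\[
F=R\big\langle X_j,T_i\mid\partial X_j=x_j,\ \partial T_i=\textstyle\sum_ja_{ij}X_j\big\rangle\,,
\]
with exterior variables $X_j$ and divided power variables $T_i$; see \cite[\S6]{Av98}.

Let $G$ be the polynomial ring $\gr Q$, and use bars for classes in $G_1$. Set $q_i=\sum_j\bar a_{ij}\bar x_j$, and let $B=G\langle Y_i\mid\partial Y_i=q_i\rangle$ be the Koszul complex on $q_1,\dots,q_c$. Each $q_i$ maps to zero in $\gr R$, so there is a morphism of DG algebras $B\to\gr R$. Put
\[
L=B\big\langle X_j,T_i\mid\partial X_j=\bar x_j,\ \partial T_i=\textstyle\sum_j\bar a_{ij}X_j-Y_i\big\rangle\,.
\]
In terms of the variables $Y_i'=\partial T_i$, one has
\[
L\cong G\langle X_j\rangle\otimes_kk\langle Y_i',T_i\mid\partial T_i=Y_i'\rangle\,.
\]
Both factors have homology $k$, so $L$ is a semifree resolution of $k$ over $B$. By construction,
\[
\gr R\otimes_BL\cong\lin^RF\quad\text{and}\quad\gr S\otimes_BL\cong\lin^S(S\otimes_RF)\,.
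\]

By hypothesis the last complex has bounded homology. Localize at $G_{\geq1}$ and apply Remark \ref{rem:tools}(d) with $N=\gr S$. This shows that $q_1,\dots,q_c$ is a regular sequence. The $q_i$ are then the initial forms of the $f_i$, and $\gr R=G/(q_1,\dots,q_c)$. Thus $B\to\gr R$ is a quasi-isomorphism, and $\lin^RF\simeq L\simeq k$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:main}}]
Choose a Cohen factorization $R\to R'\xrightarrow{\varphi'}\widehat S$. Then $\pd_{R'}\widehat S$ is finite, and $\widehat S$ is absolutely Koszul by Remark \ref{rem:graded}.

By Proposition \ref{prop:dichotomy}, either $R'$ or $\varphi'$ is complete intersection. The complete intersection property of rings descends along flat local maps \cite[\S7.4]{Av98}, so (d) holds.

Let $\ell$ be the residue field of $R'$ and $F'$ its minimal resolution over $R'$. The complex $\widehat S\otimes_{R'}F'$ is finite, so it has finite linearity defect over $\widehat S$. Propositions \ref{prop:cimap} and \ref{prop:ciring} now show that $R'$ is Koszul. Hence $\lin^{R'}F'$ is a free resolution of $\ell$ over $\gr R'$. As $\gr\widehat S=\gr S$, one gets
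\[
\Tor^{\gr R'}_i(\gr S,\ell)\cong H_i\big(\lin^{\widehat S}(\widehat S\otimes_{R'}F')\big)=0\quad\text{for }i\gg0\,.
\]
Thus $\pd_{\gr R'}(\gr S)$ is finite. The map $\gr R\to\gr R'$ is faithfully flat by Lemma \ref{lem:flat}, so (b) follows.

Let $M$ be a non-zero finitely generated $R$-module with minimal resolution $F$. One has
\[
\ld_RM=\ld_{R'}(R'\otimes_RF)\le\ld_{\widehat S}(\widehat S\otimes_RF)=\ld_S(S\otimes_RF)\,.
\]
The equalities hold because linear parts commute with base change and the relevant maps of graded rings are faithfully flat. The inequality is \cite[Proposition 2.8]{IR}, which holds for surjections such as $\varphi'$ whose associated graded map has finite projective dimension.

The complex $S\otimes_RF$ is finite, with no homology above degree $\fd_RS$. By \cite[Proposition 2.3]{IR}, its linearity defect is at most $\fd_RS+\ld_SN$ for some finitely generated $S$-module $N$. This proves (a) and (c).
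\end{proof}

Over a ring that is not a complete intersection, the theorem leaves little room for absolutely Koszul quotients of finite projective dimension.

\begin{cor}
Let $R$ be a local ring that is not a complete intersection, and let $I$ be an ideal of finite projective dimension. If $S=R/I$ is absolutely Koszul, then $I$ is generated by a regular sequence. Moreover, $\gr S$ is the quotient of $\gr R$ by a regular sequence of forms of degree at most two.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{thm:main}(d). The map $\gr R\to\gr S$ has finite projective dimension by (b), and its target is absolutely Koszul by Remark \ref{rem:graded}. Its source is not a complete intersection, since $R$ is not. So (d) applies to its localization at the irrelevant ideal. The kernel is generated in degrees at most two, because $\gr S$ is quadratic.
\end{proof}

\begin{cor}
\label{cor:tensor}
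If $R\to S$ is a flat local homomorphism and $S$ is absolutely Koszul, then $R$ or $S/\mm S$ is a complete intersection.

In particular, let $A$ and $A'$ be standard graded $k$-algebras. If $A\otimes_kA'$ is absolutely Koszul, then one of $A$ and $A'$ is a complete intersection.
\end{cor}

\begin{proof}
Suppose $R$ is not a complete intersection. By Theorem \ref{thm:main}(d), in a Cohen factorization $\widehat S$ is resolved over $R'$ by a Koszul complex. By flatness this complex remains acyclic modulo $\mm$. So $\widehat S/\mm\widehat S$ is the quotient of the regular ring $R'/\mm R'$ by a regular sequence.

For the last assertion, localize $A\to A\otimes_kA'$ and use Remark \ref{rem:graded}.
\end{proof}

Theorem \ref{thm:main}(b) fails when $S$ is only assumed to be Koszul, even if $R$ is Koszul and $S$ is free over $R$.

\begin{ex}
\label{ex:free}
Let $k$ be a field of characteristic two, and set
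\[
T=\bigotimes_{i=1}^3k[a_i,b_i]/(a_i,b_i)^2\,,\qquad x=a_1+a_2+a_3\,,\qquad z=b_1b_2b_3\,.
\]
Then $x^2=0$. By the K\"unneth formula, the homology of $T$ with respect to multiplication by $x$ is spanned by $z$.

Let $S=T\oplus kw$ be the $T$-algebra in which $a_1w=z$, and in which $w$ annihilates itself, the other five variables, and $T_{\geq2}$. As $xw=z$, multiplication by $x$ is exact on $S$. Thus $S$ is free over $R=k[x]/(x^2)$.

On the other hand, $\gr S=T[w]/(w^2,wT_{\geq1})$. This ring has quadratic monomial relations, so $S$ is Koszul. In $\gr S$ the element $w$ is annihilated by $x$ but is not a multiple of $x$. Hence $\gr S$ is not free over the artinian ring $\gr R$, and so has infinite flat dimension.
\end{ex}

\begin{rem}
\label{rem:open}
Two questions are not settled here.

The first is the converse: if $R$ is absolutely Koszul, $\varphi$ is complete intersection, and $S$ is Koszul, must $S$ be absolutely Koszul? This includes the questions in \cite[Remark 3.10]{CINR} about quotients by a regular linear form and by a regular quadric. The case of a linear form was answered affirmatively by Nguyen \cite{Ng}. Theorem \ref{thm:main}(d) shows that, unless $R$ is a complete intersection, there is no ascent along any other map of finite flat dimension.

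The second is whether the Koszul property by itself descends along local homomorphisms of finite flat dimension. Proposition \ref{prop:cimap} shows that it does along surjective complete intersection maps.
\end{rem}

\appendix

\section{Flat extensions}

The following fact is standard. We include the short proof.

\begin{lem}
\label{lem:flat}
Let $(R,\mm,k)\to(R',\mm',\ell)$ be a flat local homomorphism with $R'/\mm R'$ regular of dimension $e$. Then $\gr R'$ is a polynomial ring in $e$ variables over $\ell\otimes_k\gr R$.
\end{lem}

\begin{proof}
Let $J\subseteq R'$ be generated by $e$ elements that lift a regular system of parameters of $R'/\mm R'$. These elements form a regular sequence, and $R'/J$ is flat over $R$; see \cite[\S22]{Ma}. So each $J^j/J^{j+1}$ is free over $R'/J$, and each $R'/J^j$ is flat over $R$. In particular, $J^j\cap\mm^iR'=\mm^iJ^j$ for all $i$ and $j$.

For $j<n$ one has $\mm^{n-j}J^j\subseteq(\mm')^n\subseteq\mm^{n-j}R'+J^{j+1}$, and hence
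\[
J^j\cap\big((\mm')^n+J^{j+1}\big)=\mm^{n-j}J^j+J^{j+1}\,.
\]
So the $J$-adic filtration of $R'/(\mm')^n$ has quotients $(J^j/J^{j+1})\otimes_RR/\mm^{n-j}$ for $0\le j<n$. The length of such a quotient is the product of the rank of $J^j/J^{j+1}$ and the length of $R/\mm^{n-j}$. Therefore the two sides of the natural surjection
\[
(\ell\otimes_k\gr R)[Y_1,\dots,Y_e]\to\gr R'
\]
have the same Hilbert function, and the map is bijective.
\end{proof}

\end{document}
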